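\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Scalar curvature and uniruledness at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold, positive scalar curvature produces rational curves. We show that on a quasi-projective manifold it also produces rational curves at infinity. If a complete K\"ahler metric dominates a K\"ahler class of a normal crossing compactification and has uniformly positive scalar curvature outside a compact set, then every boundary divisor is uniruled. If the domination is pointwise, then every boundary stratum is covered by rational curves satisfying a sharp area bound. We also prove a Cohn-Vossen inequality in every dimension, and use it to extend the theorems of Heier and Wong on positive and zero total scalar curvature to open varieties, with a converse in the positive case. No bound on the Ricci or sectional curvature is assumed.
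\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A projective manifold is uniruled exactly when its canonical bundle is not pseudo-effective \cite{BDPP}. Building on this and on work of Yau \cite{Yau74}, Heier and Wong \cite{HW} proved that a projective manifold with a K\"ahler metric of positive total scalar curvature is uniruled. They also proved that if the total scalar curvature is zero, then the manifold is uniruled or has torsion canonical bundle. By the work of Ou \cite{Ou}, the first theorem holds for all compact K\"ahler manifolds. Its converse is false, as shown by Sha and Wang \cite{SW}.

For complete metrics there is a further question, which has no compact counterpart. In Riemannian geometry, uniformly positive scalar curvature on an end passes to a separating hypersurface. This is the descent of Schoen and Yau, in the form given by Gromov's $\mu$-bubbles \cite{Gromov}. One may therefore expect that, on an open variety, it forces the divisors at infinity to be uniruled. Riemannian descent alone cannot prove this. A smooth sextic $Y\subset\PP^4$ is of general type, but it is simply connected and not spin. Hence $Y$, and with it $Y\times\CC$, has a complete Riemannian metric of uniformly positive scalar curvature \cite{GL}.

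The closest earlier results known to us concern metrics of Poincar\'e type, which are equivalent to a model cusp and have bounded derivatives of all orders. Auvray \cite{Auv13,Auv17}, following a conjecture of Sz\'ekelyhidi, showed that such a metric of constant scalar curvature forces the average scalar curvature of the boundary to be larger, and that the boundary inherits a metric of constant scalar curvature. We assume neither an equation nor a model for the metric.

Throughout, $X$ is a connected projective manifold of dimension $n$ with a K\"ahler form $\omega_0$, $D=\sum D_i$ is a reduced simple normal crossing divisor, and $U=X\setminus D$. A {\it stratum} is a connected component $W$ of an intersection of one or more of the $D_i$. The remaining components of $D$ cut out a divisor $D_W$ on $W$, and $K_W+D_W=(K_X+D)|_W$. For a K\"ahler form $\omega$ we put
$$\Ric(\omega)=-\ddb\log\omega^n,\qquad s=\tr_\omega\Ric(\omega).$$

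We say that a K\"ahler form $\omega$ on $U$ {\it dominates a K\"ahler class} if, for some choice of $\omega_0$,
\begin{equation}\label{dom}
\omega\ \ge\ \omega_0+\ddb\varphi\quad\text{on }U,
\end{equation}
where $\varphi$ is a quasi-plurisubharmonic function on $X$ that is smooth on $U$ and has vanishing Lelong numbers. This includes every metric $\omega\ge\omega_0$, whatever its growth. It also includes every metric $\omega=\omega_0+\ddb\varphi$ with $\varphi$ bounded above and $\int_U\omega^n=\int_X\omega_0^n$ \cite{GZ}, however much it degenerates near $D$. Our first main result is the following.

\begin{theorem}\label{thm_div}
Let $n\ge2$. Suppose that $U$ carries a complete K\"ahler metric which dominates a K\"ahler class and satisfies $s\ge\sigma>0$ outside a compact set. Then $K_W+D_W$ is not pseudo-effective for any irreducible component $W$ of $D$. In particular, every component of $D$ is uniruled.
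\end{theorem}

When $\varphi=0$, we reach all strata and obtain the optimal constant.

\begin{theorem}\label{thm_strata}
Suppose that $U$ carries a complete K\"ahler metric $\omega\ge\omega_0$ with $s\ge\sigma>0$ outside a compact set. Let $W$ be a stratum, of dimension $k$. Then $k\ge1$, and the class
$$2\pi c_1(K_W+D_W)+t[\omega_0|_W]$$
is not pseudo-effective for $t<\sigma/k$. Every point of $W$ lies on a rational curve $R\subset W$ with
$$\int_R\omega_0\le\frac{2\pi k(k+1)}{\sigma}.$$
For each $k$, this constant cannot be lowered.
\end{theorem}

On a surface, the boundary must then be a disjoint union of smooth rational curves. In general, it is not enough for $U$ to be covered by affine lines.

\begin{corollary}\label{cor}
Let $Y$ be a quasi-projective manifold of positive dimension which is not uniruled. Then $Y\times\CC$ has no complete K\"ahler metric of uniformly positive scalar curvature dominating a K\"ahler class of any simple normal crossing compactification. In contrast, $Y\times\CC^2$ has one.
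\end{corollary}

We turn to the total scalar curvature $\int_Us\,\omega^n$. Whenever we speak of it, the negative part of $s$ is assumed to be integrable. A K\"ahler form on a Zariski open subset of $X$ has {\it finite degree} if $\omega_0\wedge\omega^{n-1}$ is integrable. In that case, the extension of $\omega^{n-1}$ by zero is a closed positive current on $X$, by the theorem of Skoda and El Mir \cite[III.2]{Dem}. We write $L\cdot\omega^{n-1}$ for its pairing with $c_1(L)$.

\begin{theorem}\label{thm_cv}
Every complete K\"ahler metric of finite degree on $U$ satisfies
$$\int_Us\,\omega^n\ \le\ -2\pi n\,(K_X+D)\cdot\omega^{n-1}.$$
\end{theorem}

For $n=1$ the degree condition is empty, and this is the inequality of Cohn-Vossen \cite{CV} for punctured surfaces. For $n=2$ the condition is already indispensable for the application below (see Section \ref{sec_rem}). The two theorems of Heier and Wong now take the following form.

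\begin{theorem}\label{thm_pos}
The following are equivalent.
\begin{itemize}
\item[(a)] $K_X+D$ is not pseudo-effective.
\item[(b)] For some Zariski closed $Z\subset U$ of codimension at least two, $U\setminus Z$ carries a complete K\"ahler metric of finite degree and positive total scalar curvature.
\end{itemize}
\end{theorem}

For $D=0$ this characterizes uniruled manifolds. By \cite{SW}, the set $Z$ cannot be dispensed with. For the relation between condition (a) and affine lines, we refer to \cite{KM,CT}.

\begin{theorem}\label{thm_zero}
Suppose that $U$ carries a complete K\"ahler metric of finite degree and zero total scalar curvature. Then either $K_X+D$ is not pseudo-effective, or $K_U$ is a torsion line bundle.
\end{theorem}

These results fall short of a classification. We prove no converse to Theorems \ref{thm_div} and \ref{thm_strata}, and we do not know whether Theorem \ref{thm_div} holds without \eqref{dom}.

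\section{The case of uniformly positive scalar curvature}

We first fix some notation. Let $f_i$ be the canonical section of $\mathcal O(D_i)$. Choose hermitian metrics with $|f_i|<1$, and let $\theta_i\in2\pi c_1(D_i)$ be their curvature forms, so that $\ddb\log|f_i|^2=-\theta_i$ on $U$. Let $\Omega$ be the quotient of a smooth volume form on $X$ by $\prod|f_i|^2$. Then $\theta=\ddb\log\Omega$ extends to a smooth form in $2\pi c_1(K_X+D)$. With $\Delta=\tr_\omega\ddb$, we have
\begin{equation}\label{u}
\Delta u=s+\tr_\omega\theta,\qquad\text{where }u=\log\frac{\Omega}{\omega^n}.
\end{equation}
Gradients are normalized so that $\int g\,\Delta h\,\omega^n=-\int\langle\nabla g,\nabla h\rangle\,\omega^n$ for compactly supported $g$.

In the obstructions below, completeness enters only through the following lemma. It is a version of the cut-off argument of Yau \cite{Yau76}.

\begin{lemma}\label{lem}
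Let $v$ be a smooth function on a complete K\"ahler manifold, with $\int e^v\omega^n<\infty$.
\begin{itemize}
\item[(i)] If the negative part of $e^v\Delta v$ is integrable, then $\int e^v\Delta v\,\omega^n\le0$.
\item[(ii)] If the negative part of $\Delta v$ is integrable, then $\int\Delta v\,\omega^n\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $a\ge0$, the function $G(x)=e^x/(1+ae^x)$ satisfies $G'>0$ and $G^2/G'=e^x$. If $\chi$ is Lipschitz with compact support, then
\begin{align*}
\int\chi^2G(v)\Delta v\,\omega^n
&=-\int\left(\chi^2G'(v)|\nabla v|^2+2\chi G(v)\langle\nabla\chi,\nabla v\rangle\right)\omega^n\\
&\le\int e^v|\nabla\chi|^2\omega^n.
\end{align*}
By completeness, we can let $\chi$ increase to $1$ with $\sup|\nabla\chi|\to0$. Under the hypothesis of (i), the choice $a=0$ gives the claim. Under the hypothesis of (ii), we obtain $\int aG(v)\Delta v\,\omega^n\le0$ for $a>0$, and $aG(v)$ increases to $1$ as $a\to\infty$.
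\end{proof}

The idea for both main theorems is to apply part (i) to measures $e^v\omega^n$ whose mass escapes to a given stratum.

\begin{proof}[Proof of Theorem \ref{thm_div}]
Let $W=D_1$, and assume that $(K_X+D)|_W$ is pseudo-effective. Condition \eqref{dom} persists if $\omega_0$ is decreased. We may therefore take $\omega_0$ to be the curvature form of an ample $\QQ$-line bundle $H$. We also normalize $\varphi\le0$. Since the Lelong numbers of $\varphi$ vanish, Skoda's theorem shows that $e^{-p\varphi}$ is integrable on $X$ for every $p$. By H\"older's inequality,
\begin{equation}\label{skoda}
\int_Ue^{-p\varphi}\prod|f_i|^{2a_i}\,\Omega<\infty\qquad\text{for all }p\ge0\text{ and }a_i>0.
\end{equation}

Fix a rational number $t>0$ with $2nt<\sigma$. As $(K_X+D+tH)|_W$ is big, some multiple $m(K_X+D+tH)|_W$ has a non-zero section. Patching local holomorphic extensions by a partition of unity, we extend it to a smooth section $\tau$ on $X$. We measure $\tau$ in the metric of curvature $m(\theta+t\omega_0)$ and arrange that $|\tau|\le1$. For small $\varepsilon>0$, put
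$$V=\{|f_1|<\varepsilon|\tau|^2\},\qquad w=\frac1m\log|\tau|^2+|f_1|.$$
We claim that, with $C$ independent of $\varepsilon$,
\begin{equation}\label{w}
\ddb w\ \ge\ -\theta-(t+C\varepsilon)\,\omega_0\quad\text{on }V\setminus W.
\end{equation}
Cover $W$ by finitely many charts in which $W=\{z=0\}$. In a holomorphic frame, $\tau=h+zg$, where $h$ is holomorphic and $g$ is smooth. Hence
$$\partial\bar\partial\log\tau=\frac{dz\wedge\bar\partial g}{\tau}+O\left(\frac{|z|}{|\tau|^2}\right).$$
On the other hand, $\partial\log|f_1|^2=dz/z+O(1)$ gives
$$\ddb|f_1|\ \ge\ \frac{c}{|z|}\sqrt{-1}\,dz\wedge d\bar z-C|z|\,\omega_0$$
for some $c>0$. By the Cauchy-Schwarz inequality, the positive term absorbs the contribution of $dz\wedge\bar\partial g/\tau$ and its conjugate, at the cost of a multiple of $|z||\tau|^{-2}\omega_0$. Since $|z||\tau|^{-2}\le C\varepsilon$ on $V$, this proves \eqref{w}.

For small $\eta,\lambda>0$ and large constants $A\ge2t$ and $B$, define
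\begin{align*}
v_1&=u+\eta\sum_{j\ge2}\log|f_j|^2+w+\lambda\log|f_1|^2-2t\varphi,\\
v_2&=u+\eta\sum_{j\ge2}\log|f_j|^2+\frac1m\log|f_1|-A\varphi+B.
\end{align*}
The function $v_1$ is smooth near $\overline V\cap U$, and $v_2$ is smooth on $U$. Fix $\varepsilon$ and $\eta$ so small that $C\varepsilon\omega_0+\eta\sum_{j\ge2}\theta_j+\lambda\theta_1\le t\omega_0$ for all small $\lambda$. By \eqref{u}, \eqref{w} and \eqref{dom},
$$\Delta v_1\ \ge\ s-2t\tr_\omega(\omega_0+\ddb\varphi)\ \ge\ s-2nt\quad\text{on }V\cap U.$$
Next, fix $A$ so that $\theta-\eta\sum_{j\ge2}\theta_j-\theta_1/2m\ge-A\omega_0$. In the same way,
$$\Delta v_2\ \ge\ s-nA\quad\text{on }U.$$
On $\partial V\cap U$ we have $|\tau|^2=|f_1|/\varepsilon$, so that $w-\frac1m\log|f_1|$ is bounded there. Since $\lambda\log|f_1|^2\le0$ and $(A-2t)\varphi\le0$, we can fix $B$, independently of $\lambda$, such that $v_1\le v_2-2$ on $\partial V\cap U$.

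Let $\rho$ be a smooth convex function with $\rho(x)=0$ for $x\le-1$ and $\rho(x)=x$ for $x\ge1$. Put $v=v_2+\rho(v_1-v_2)$ on $V\cap U$, and $v=v_2$ elsewhere. Then $v$ is smooth on $U$, and $e^v\omega^n$ has finite mass by \eqref{skoda}. Since $\rho''\ge0$ and $0\le\rho'\le1$, we have $\Delta v\ge s-nA$ everywhere. In particular, $\Delta v$ is bounded below.

Let $K\subset U$ be a compact set outside of which $s\ge\sigma$, and put
$$P=\{x\in(V\cap U)\setminus K:\ v_1(x)>v_2(x)+1\}.$$
On $P$ we have $v=v_1$. Outside $P\cup K$ we have $v\le v_2+1$, and on $K$ the function $v$ is bounded above uniformly in $\lambda$. By \eqref{skoda}, it follows that $\int_{U\setminus P}e^v\omega^n$ is bounded independently of $\lambda$. Lemma \ref{lem}(i) now gives
$$(\sigma-2nt)\int_Pe^{v}\omega^n\le C',$$
with $C'$ independent of $\lambda$. Since $v_1\le v$ on $V\cap U$, the integrals $\int_{V\cap U}e^{v_1}\omega^n$ stay bounded as $\lambda\to0$.

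However, $V$ contains a neighborhood of any point of $W$ at which $\tau\ne0$. Near such a point lying on no other component of $D$, we have $e^{v_1}\omega^n\ge c|z|^{2\lambda-2}\omega_0^n$. The integral of the right hand side tends to infinity as $\lambda\to0$, which is a contradiction.

Thus $K_W+D_W$ is not pseudo-effective. Neither is $K_W$, and $W$ is uniruled by \cite[Corollary 0.3]{BDPP}.
\end{proof}

The proof of Theorem \ref{thm_strata} uses two results from the literature. The first is Demailly's regularization \cite{Dem82}, as stated in \cite[Section 2]{Bou}. Let $\gamma+\ddb f$ be a closed positive current on a compact K\"ahler manifold, with $\gamma$ smooth. Then there are smooth functions $f^{(l)}$ decreasing to $f$ such that
\begin{equation}\label{reg}
\gamma+\ddb f^{(l)}\ge-\varepsilon_l\,\omega_0,
\end{equation}
where the $\varepsilon_l$ are continuous functions decreasing pointwise to a constant multiple of the Lelong number. In particular, they decrease to zero almost everywhere.

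The second is due to Li, Sun, Wang and Zhou \cite[Theorem 1.3]{LSWZ}. If $W$ is a compact K\"ahler manifold of dimension $k$ and $c_1(K_W)+b[\omega_0]$ is not pseudo-effective for some $b>0$, then every point of $W$ lies on a rational curve of $\omega_0$-area at most $(k+1)/b$.

\begin{proof}[Proof of Theorem \ref{thm_strata}]
For a real $(1,1)$-form $\beta$, let $|\beta|_+$ denote the sum of its positive eigenvalues with respect to $\omega_0$. Splitting $\beta$ into its positive and negative parts and using $\omega\ge\omega_0$, we see that $\tr_\omega\beta\le|\beta|_+$.

Let $W$ be a component of $E=D_1\cap\dots\cap D_r$, where $r=n-k$. For $\psi\in C^\infty(X)$ and $\eta,\lambda>0$, define $v$ by
$$e^v\omega^n=e^\psi\prod_{i\le r}|f_i|^{2\lambda}\prod_{j>r}|f_j|^{2\eta}\,\Omega.$$
This measure is finite. Put $\beta_\eta=-\theta+\eta\sum_{j>r}\theta_j$. By \eqref{u} and Lemma \ref{lem}(i),
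$$\int_Us\,e^v\omega^n\ \le\ \int_U\Big|\beta_\eta-\ddb\psi+\lambda\sum_{i\le r}\theta_i\Big|_+e^v\omega^n.$$
As $\lambda\to0$, the measures $\lambda|z|^{2\lambda-2}\,dx\,dy$ on the unit disc converge to $\pi\delta_0$. Hence $\lambda^re^v\omega^n$ converges weakly on $X$ to $e^\psi\nu$. Here $\nu$ is a finite measure on $E$, independent of $\psi$, with a density that is positive almost everywhere. Compact subsets of $U$ contribute nothing in the limit, so
\begin{equation}\label{limit}
\sigma\int_Ee^\psi\,d\nu\ \le\ \int_E|\beta_\eta-\ddb\psi|_+\,e^\psi\,d\nu.
\end{equation}

We now remove the normal directions and the other components of $E$. Given $g\in C^\infty(W)$, extend it smoothly to $X$ so that it equals a constant $-M$ near $E\setminus W$, and take
$$\psi=g+N\sum_{i\le r}|f_i|^2.$$
Along $E$, the last sum vanishes, and its complex Hessian is semipositive with kernel $TE$. As $N\to\infty$, $r$ eigenvalues of $\beta_\eta-\ddb\psi$ therefore tend to $-\infty$, while the others decrease to those of the restriction to $TE$. Letting $N\to\infty$ and then $M\to\infty$ in \eqref{limit}, we obtain
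\begin{equation}\label{onW}
\sigma\int_We^g\,d\nu\ \le\ \int_W\big|\,\beta_\eta|_W-\ddb g\,\big|_+\,e^g\,d\nu.
\end{equation}
If $k=0$, the right hand side is zero. Hence $k\ge1$.

Suppose that $(\theta+t\omega_0)|_W+\ddb f$ is a positive current for some $t\ge0$. We apply \eqref{onW} to the functions $g=f^{(l)}$ of \eqref{reg}. The factor $|\cdot|_+$ is then at most $k(t+C\eta+\varepsilon_l)$, where $C$ depends only on the $\theta_j$ and $\omega_0$. Since $\int_We^fd\nu>0$, dominated convergence gives $\sigma\le k(t+C\eta)$. Letting $\eta\to0$ yields $t\ge\sigma/k$, which is the assertion on pseudo-effectivity.

As $D_W$ is effective, $c_1(K_W)+b[\omega_0]$ is not pseudo-effective for $b<\sigma/2\pi k$. The theorem of \cite{LSWZ} provides, through every point, a rational curve of area at most $(k+1)/b$. Curves of bounded area lie in finitely many homology classes, so we may pass to the limit $b=\sigma/2\pi k$.

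For sharpness, let $U=\PP^k\times(\PP^1\setminus\{0,1,\infty\})^{n-k}$. Give $\PP^k$ the Fubini-Study form in which lines have area $2\pi$, so that its scalar curvature is $k(k+1)$. Give each other factor a large multiple of its hyperbolic metric. Then $\sigma$ is arbitrarily close to $k(k+1)$, and we can take for $\omega_0$ a product form that agrees with $\omega$ on $\PP^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $X$ be a simple normal crossing compactification of $Y\times\CC$. The divisorial valuation $Y\times\{\infty\}$ has its center in $D$. A divisor which is exceptional over a smooth variety is ruled, by a theorem of Abhyankar \cite[VI.1.2]{Kol}. Thus the center is a component of $D$ birational to $Y$, and Theorem \ref{thm_div} applies.

On $\CC^2$, put $x=\log|z|^2$ and $\omega=\ddb F(x)$. Here $y=F'$ increases from $0$ to $1$ and solves
$$y'=\Theta(y)=y(1-y)^2(1-y/2).$$
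Since $\Theta(y)=y+O(y^2)$, the metric is smooth and positive at the origin. It is complete because $\Theta^{-1/2}$ is not integrable at $1$. From $\omega^2=\text{const}\cdot y\,\Theta\,e^{-2x}dV$, one finds
$$s=\frac1y\left(2-\frac{d^2}{dy^2}(y\Theta)\right)=15-24y+10y^2\ge1.$$
As $x\to\infty$, we have $F'\to1$ and $F''\sim2/x^2$. So $\omega$ dominates a multiple of the Fubini-Study form of $\PP^2$. It remains to take the product with a large multiple of a Poincar\'e type metric on $Y$, as in \eqref{poincare} below.
\end{proof}

\section{The case of positive total scalar curvature}

\begin{proof}[Proof of Theorem \ref{thm_cv}]
For $\lambda>0$, let $v=u+\lambda\sum\log|f_i|^2$. Then $e^v\omega^n$ has finite mass, and
$$\Delta v=s+\tr_\omega\Big(\theta-\lambda\sum\theta_i\Big).$$
The last term is integrable because $\omega$ has finite degree. By Lemma \ref{lem}(ii),
$$\int_Us\,\omega^n\le-n\int_U\Big(\theta-\lambda\sum\theta_i\Big)\wedge\omega^{n-1}.$$
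We conclude by letting $\lambda\to0$.
\end{proof}

\begin{lemma}\label{movable}
Let $\omega$ be a K\"ahler form of finite degree on a Zariski open set $U'\subset X$. For every effective divisor $E$ on $X$,
$$E\cdot\omega^{n-1}\ \ge\ \int_{E\cap U'}\omega^{n-1}.$$
\end{lemma}

\begin{proof}
Let $f$ be the canonical section of $\mathcal O(E)$, and let $\theta_E$ be the curvature form of a hermitian metric. Then
$$\theta_E+\ddb\log(|f|^2+\varepsilon)=P_\varepsilon+\frac{\varepsilon}{|f|^2+\varepsilon}\,\theta_E,$$
where $P_\varepsilon$ is a smooth semipositive form converging weakly to $2\pi[E]$. We pair this identity with the closed current $\omega^{n-1}$. The left hand side gives $2\pi E\cdot\omega^{n-1}$. The last term tends to zero by dominated convergence. Testing $P_\varepsilon\wedge\omega^{n-1}$ against compactly supported functions on $U'$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pos}]
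Assume (b). Choose a projective resolution $p:X'\to X$ which is an isomorphism over $U\setminus Z$ and for which the complement $D'$ of $U\setminus Z$ is a simple normal crossing divisor.

The metric has finite degree on $X'$ as well. Indeed, if $H'$ is a hyperplane section of $X'$, then Lemma \ref{movable} bounds $\int_{H'\setminus D'}\omega^{n-1}$ by the constant $p_*H'\cdot\omega^{n-1}$. Averaging over $H'$ bounds the integral of $\omega^{n-1}$ against the Fubini-Study form.

Theorem \ref{thm_cv} now gives $(K_{X'}+D')\cdot\omega^{n-1}<0$. By Lemma \ref{movable}, $K_{X'}+D'$ is not pseudo-effective. Since $K_{X'}+D'-p^*(K_X+D)$ is effective, (a) follows.

Conversely, assume (a). Choose a small ample $\QQ$-divisor $A$ such that $K_X+D+A$ is not pseudo-effective, and write $D+A\sim_\QQ\Gamma$ with $(X,\Gamma)$ Kawamata log terminal. By \cite[Corollary 1.3.3]{BCHM}, there are a birational contraction $\phi:X\dashrightarrow X_1$ to a $\QQ$-factorial variety and a fibration $\pi:X_1\to B$ such that $\dim B<n$ and $-(K_{X_1}+\phi_*\Gamma)$ is $\pi$-ample.

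Let $\alpha$ be the sum of an ample class on $X_1$ and a sufficiently large multiple of the pullback of an ample class on $B$. The leading term of $(K_{X_1}+\phi_*\Gamma)\cdot\alpha^{n-1}$ is computed on a general fiber, so this number is negative. Since $\phi_*A$ is $\QQ$-linearly equivalent to an effective divisor,
$$(K_{X_1}+\phi_*D)\cdot\alpha^{n-1}<0.$$

Resolve $\phi$ by morphisms $p:X'\to X$ and $q:X'\to X_1$. We choose them so that the union $D'$ of $p^{-1}(D)$ and the exceptional locus of $p$ is a simple normal crossing divisor. Then $X'\setminus D'=U\setminus Z$, with $Z$ of codimension at least two. Every $p$-exceptional divisor is $q$-exceptional, because $\phi$ is a contraction. Thus $q_*(K_{X'}+D')=K_{X_1}+\phi_*D$. Perturbing $q^*\alpha$, we find a K\"ahler form $\omega_1$ on $X'$ with $(K_{X'}+D')\cdot\omega_1^{n-1}<0$.

We use the notation of Section 2 for the pair $(X',D')$, with the norms $|f_i|$ scaled to be small. The Carlson-Griffiths form
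\begin{equation}\label{poincare}
\omega=\omega_1-\sum\ddb\log(-\log|f_i|^2)
\end{equation}
is a K\"ahler metric of Poincar\'e type (see \cite{Kob,Auv13}). It is complete, has finite volume and bounded curvature, and dominates a multiple of $\omega_1$. In particular, it has finite degree. Moreover, $\nabla u$ and $\Delta u$ are bounded, and $\omega-\omega_1$ has a bounded primitive. By \eqref{u} and Gaffney's version of Stokes' theorem,
$$\int s\,\omega^n=-n\int\theta\wedge\omega^{n-1}=-2\pi n\,(K_{X'}+D')\cdot\omega_1^{n-1}>0.\qedhere$$
\end{proof}

\section{The case of zero total scalar curvature}

To prove Theorem \ref{thm_zero}, we assume that $K_X+D$ is pseudo-effective. Theorem \ref{thm_cv} gives
\begin{equation}\label{nonpos}
(K_X+D)\cdot\omega^{n-1}\le0.
\end{equation}
Choose effective $\QQ$-divisors $E_j$ whose classes converge to $c_1(K_X+D)$. After passing to a subsequence, their currents of integration converge to a closed positive current $T$ in that class. By Lemma \ref{movable} and \eqref{nonpos},
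$$\int_UT\wedge\omega^{n-1}\le\liminf_j\int_{E_j\cap U}\omega^{n-1}\le0.$$
Hence $T$ vanishes on $U$. By the support theorem, $T=\sum a_i[D_i]$ with $a_i\ge0$.

The condition that $\sum a_iD_i$ represents $c_1(K_X+D)$ is a linear system with rational coefficients, so it also has a non-negative rational solution. Thus $K_X+D$ is numerically equivalent to an effective $\QQ$-divisor. By the theorem of Campana, Koziarz and P\u aun \cite[Theorem 0.1]{CKP}, it follows that some multiple $m(K_X+D)$ has a non-zero section. By Lemma \ref{movable} and \eqref{nonpos}, the divisor of this section does not meet $U$. The section therefore trivializes $mK_U$. \qed

\section{Concluding remarks}\label{sec_rem}

The degree condition ties the metric to the algebraic structure of $U$, and it cannot be removed from Theorem \ref{thm_pos}. In Serre's example \cite[VI.3]{Har}, $X$ is a ruled surface over an elliptic curve, $D$ is a section with $K_X=-2D$, and $U$ is biholomorphic to $(\CC^*)^2$. Since $K_X+D=-D$, the metric \eqref{poincare} has positive total scalar curvature. So the torus $(\CC^*)^2$ carries a complete K\"ahler metric of finite volume, bounded curvature and positive total scalar curvature, although its toric compactifications have trivial log canonical bundle.

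No such example is known to us for Theorem \ref{thm_div}. It would be interesting to decide whether the first assertion of Corollary \ref{cor} holds for all complete K\"ahler metrics. The simplest non-algebraic form of this question is whether the product of a disc with $\CC$ has a complete K\"ahler metric of uniformly positive scalar curvature.

\end{document}
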